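\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\En}{\mathcal E}
\newcommand{\T}{{\mathsf T}}

\begin{document}

\title{Cosmological perturbation theory with any number of scalar fields:\\ exact spectra and a consistency relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear perturbations in inflation with $N$ scalar fields and an arbitrary field-space metric. For constant $\epsilon$ and constant turn rates, torsions and masses in Hubble units, we obtain the Bunch--Davies mode functions and all curvature and isocurvature spectra exactly, in terms of a convergent matrix product. Such solutions were previously available for two fields. We prove that on every stable background of this type a turn lowers the tensor-to-scalar ratio below $16\epsilon$, and we bound the suppression explicitly. We then allow arbitrary time dependence and derive an exact sum rule for the correlation matrix. It implies the sharp inequality $\bar r\le16\bar\epsilon\,(1-\bar c^2)$, where $\bar c$ measures the correlation of the curvature perturbation with the isocurvature modes of the radiation era, and the bars denote specified averages. The multifield consistency inequality therefore holds, in averaged form, without any slow-roll, slow-turn or light-field approximation.
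\end{abstract}

\maketitle

\section{Introduction}

Inflation traces the structure of the Universe back to vacuum fluctuations, and its realizations in supergravity and string theory usually contain many scalar fields. When the trajectory of these fields bends, isocurvature perturbations feed the curvature perturbation \cite{Gordon}. This changes the scalar amplitude, the tensor-to-scalar ratio $r$, and the correlations inherited by the radiation era. With three or more fields the plane of the turn can itself rotate, and the isocurvature masses form a matrix that need not be aligned with the turn.

Covariant perturbation equations are known for any number of fields \cite{SS,GNvT,Pinol}. Beyond two fields they have been studied through slow-roll expansions, effective theories, large-turn approximations and numerical integration \cite{GNvT,Cespedes,Aragam,CR,NK}. Ashoorioon, Mukohyama, Rezazadeh and Talebizadeh \cite{AMRT} gave explicit equations for three fields in a flat field space, using a semikinematic basis, and computed the spectra numerically through rapid turns. They also showed that the rank of the radiation-era correlation matrix bounds the number of fields from below.

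Exact results at arbitrary turn rate are recent. Huenupi, Mu\~noz, Palma and Sypsas \cite{HMPS} solved the two-field system with constant coefficients in the de Sitter limit, and left models with more fields for future work. Putti and Roest \cite{PR} extended the two-field solution to constant $\epsilon$ and found that turning always lowers $r$ in that system.

The general relation between $r$ and the isocurvature correlations is known within the slow-roll expansion \cite{SS,BMR,WBMR,BW}. At leading order, two light fields give $r=16\epsilon(1-c^2)$, where $c$ is the correlation coefficient, and more fields turn this into an inequality \cite{WBMR}. The derivation starts from uncorrelated fluctuations of equal amplitude at Hubble crossing, so it does not cover rapid turns.

In this paper we remove the restriction to two fields from the exact solutions, and the slow-roll assumption from the consistency inequality. Sections \ref{sec:bg} and \ref{sec:pert} collect the known formalism, which contains the three-field system of \cite{AMRT} as a special case. In Sec.~\ref{sec:res} we solve the constant-coefficient problem for every $N$ and prove that turning lowers $r$ (Results 1--3). In Sec.~\ref{sec:rad} we treat general backgrounds and obtain the sum rule and the consistency inequality (Results 4 and 5). That part builds on the relation between power spectra and Jost functions, which has been used for single-field reconstruction \cite{HHJ,MH}. We conclude in Sec.~\ref{sec:con}. The proofs are in the appendices.

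\section{$N$-Field Theory: Background Level}\label{sec:bg}

We set $M_P=1$ and consider
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big[\tfrac12R-\tfrac12G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi)\Big],
\end{equation}
with a smooth potential and a smooth positive-definite metric $G_{IJ}$. All field-space components refer to an orthonormal frame that is parallel transported along the trajectory. A spatially flat background then obeys
\begin{equation}\label{bg}
\dot\psi+3H\psi+\nabla V=0,\qquad |\psi|^2=-2\dot H=2\epsilon H^2,
\end{equation}
where $\psi$ is the field velocity. We assume $H>0$ and $\epsilon>0$.

Complete the unit tangent $\hat l=\psi/|\psi|$ to an orthogonal matrix $E=(\hat l,\hat s_1,\dots,\hat s_{N-1})$. With $dN_e=Hdt$,
\begin{equation}\label{frame}
E^\T\frac{dE}{dN_e}=\begin{pmatrix}0&-\eta^\T\\ \eta&\Omega\end{pmatrix},\qquad \Omega^\T=-\Omega .
\end{equation}
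The vector $\eta$ contains the turn rates. The matrix $\Omega$ depends on the choice of isocurvature directions.
\begin{itemize}
\item In the kinematic basis, $\eta$ has a single component and $\Omega$ contains the torsions.
\item In the semikinematic basis of \cite{AMRT}, $N=3$ and $\Omega_{12}=-\eta_1\cot\beta$, where $\beta$ is the polar angle of $\hat l$.
\item One can always choose $\Omega=0$ \cite{Bishop}. This basis remains regular where $\eta=0$ or $\sin\beta=0$.
\end{itemize}

\section{$N$-Field Theory: Perturbative Level}\label{sec:pert}

Let $Q$ be the vector of Mukhanov--Sasaki variables and $u=aQ$. With primes denoting derivatives in conformal time $\tau$, one has \cite{SS}
\begin{gather}
u''+(k^2-U)u=0,\qquad U=\frac{a''}{a}-a^2C,\label{MS}\\
C_{IJ}=V_{;IJ}-R_{IKLJ}\psi^K\psi^L-\frac1{a^3}\frac{d}{dt}\Big(\frac{a^3}{H}\psi_I\psi_J\Big).
\end{gather}
The matrix $U$ is real and symmetric. At $k=0$, Eq.~\eqref{MS} has the adiabatic solution
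\begin{equation}\label{zero}
u_0=z\,\hat l,\qquad z=a\sqrt{2\epsilon}.
\end{equation}

\subsection{Curvature and isocurvature modes}

The curvature perturbation and the $N-1$ isocurvature perturbations are the components of $X=(\R,\Ss)=E^\T u/z$. Their action is
\begin{equation}\label{act}
S_2=\frac12\int d\tau\,d^3x\,z^2\Big[(\R'-2aH\,\eta\cdot\Ss)^2+|\Ss'+aH\Omega\Ss|^2-|\nabla X|^2-a^2H^2\Ss^\T M\Ss\Big],
\end{equation}
with
\begin{equation}\label{mass}
M_{\alpha\beta}=\frac{\hat s_\alpha^\T C\hat s_\beta}{H^2}+3\eta_\alpha\eta_\beta+\frac{z''/z-a''/a}{a^2H^2}\,\delta_{\alpha\beta}.
\end{equation}
Appendix \ref{app:A} verifies Eqs.~\eqref{zero}--\eqref{mass}.

\subsection{Initial conditions and observables}

We evaluate the spectra at a time $\tau_e$, such as the end of inflation. We assume that $\tau$ extends to $-\infty$ and that
\begin{equation}\label{hyp}
\int_{-\infty}^{\tau_e}\big(\|U\|+z^2\big)\,d\tau<\infty .
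\end{equation}
This restricts only the far past. It holds if $C/H^2$ is bounded there and $\epsilon\le\epsilon_0<1$.

The Bunch--Davies modes are the columns of $F/\sqrt{2k}$. Here $F$ is the $N\times N$ Jost solution of Eq.~\eqref{MS}, which approaches $e^{-ik\tau}$ times the identity as $\tau\to-\infty$. The correlation matrix of $X$ is
\begin{equation}\label{O}
\Oc(k)=\frac{k^2}{4\pi^2z^2}\,E^\T FF^\dagger E .
\end{equation}
Conservation of Wronskians gives $F^\T F'=F'^\T F$ and $F^\dagger F'-F'^\dagger F=-2ik$. Hence $F$ is invertible, $F'F^{-1}$ is symmetric, and $k(FF^\dagger)^{-1}=-\mathrm{Im}(F'F^{-1})$. It follows that $\Oc$ is real, symmetric and positive definite.

Write $e=(1,0,\dots,0)^\T$, so that $\Pw_\R=e^\T\Oc e$. The total correlation $c$ between $\R$ and the isocurvature modes is defined by
\begin{equation}\label{cdef}
\Pw_\R\,(1-c^2)=\min_{n\cdot e=1}n^\T\Oc\,n .
\end{equation}
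For invertible $\Oc$ the minimum equals $1/(e^\T\Oc^{-1}e)$. The number $c^2$ does not depend on the isocurvature basis, and for $N=2$ it is the square of the usual correlation coefficient.

\section{Results for Constant Turns}\label{sec:res}

We call a background \emph{scaling} if $\epsilon\in(0,1)$ is constant and $\eta$, $\Omega$ and $M$ are constant in some basis.\footnote{All values occur. Solve Eq.~\eqref{frame} for a curve in $\mathbb R^N$, and pull the flat metric back to a thin tube around it with normal coordinates $s$. The potential $V=(3-\epsilon)H^2-H|\psi|\,\eta\cdot s+\frac12V_{\alpha\beta}s_\alpha s_\beta$, with coefficients regarded as functions of arc length, satisfies Eq.~\eqref{bg}. The free matrix $V_{\alpha\beta}$ sets $M$.} Then $aH=-1/[(1-\epsilon)\tau]$. Define
\begin{equation}
y=-k\tau,\quad \nu=\frac12+\frac1{1-\epsilon},\quad \rho=\frac{2\eta}{1-\epsilon},\quad \omega=-\frac{\Omega}{1-\epsilon},\quad \mu=\frac{M}{(1-\epsilon)^2}.
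\end{equation}
We have $z\propto y^{1/2-\nu}$, and the de Sitter limit is $\nu=3/2$. With $X=y^\nu v$ and $\theta=y\,d/dy$, the action \eqref{act} gives
\begin{equation}\label{eom}
P(\theta)v+y^2v=0,\qquad
P(s)=\begin{pmatrix}s^2-\nu^2&(s-\nu)\rho^\T\\-(s+\nu)\rho&D(s)-\rho\rho^\T\end{pmatrix},
\end{equation}
where $D(s)=(s+\omega)^2-\nu^2+\mu$. We can also write
\begin{equation}
P(s)=s^2+2sA+B,\qquad A=\begin{pmatrix}0&\rho^\T/2\\-\rho/2&\omega\end{pmatrix},
\end{equation}
with $A$ antisymmetric and $B$ symmetric. This form and a Schur complement give
\begin{equation}
P(s)^\T=P(-s),\qquad \det P(s)=(s^2-\nu^2)\det D(s).
\end{equation}
Equation \eqref{frame} becomes $\theta E=EA$, so we may take $E=y^A$.

\subsection{Mode functions and spectra}

Introduce the ordered products
\begin{equation}
K_0(s)=1,\qquad K_n(s)=P(s+2n)^{-1}\cdots P(s+4)^{-1}P(s+2)^{-1},
\end{equation}
and the two matrix functions
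\begin{equation}\label{JG}
J(s,y)=\sum_{n\ge0}(-y^2)^nK_n(s),\qquad
G(s)=\lim_{n\to\infty}(2^nn!)^2\,(2n)^{s+A}K_n(s).
\end{equation}
Both converge whenever the inverses exist. For $N=1$ they reduce, at $s=\pm\nu$, to the Bessel series and to Euler's limit for $2^s\Gamma(s+1)$. Products of this kind are classical in the theory of difference equations \cite{Birkhoff}.

\medskip\noindent\textbf{Result 1.} \emph{Suppose that the $2N$ zeros $s_j$ of $\det P$ are simple and that no two differ by an even integer. Let $Z_j$ be the residue of $P(s)^{-1}$ at $s_j$. Up to a constant phase, the Bunch--Davies modes of $X$ are the columns of $z^{-1}\sqrt{y/\pi k}\;\Xi(y)$, where}
\begin{equation}\label{Xi}
\Xi(y)=\sum_{j=1}^{2N}y^{s_j}J(s_j,y)\,Z_j\,G(-s_j)^\T e^{-i\pi(s_j+A)/2}.
\end{equation}
\emph{At all times, $\Oc=k^2y\,\Xi\,\Xi^\dagger/(2\pi^3z^2)$.}
\medskip

This gives every auto- and cross-spectrum. The excluded parameters form a set of measure zero and are reached by taking limits, since $F$ depends continuously on $A$ and $B$.

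The late-time curvature spectrum has a simpler form, which needs no condition on the spacing of the zeros. We call the background \emph{stable} if every zero of $\det D$ satisfies $|\mathrm{Re}\,s|<\nu$. This says that isocurvature perturbations decay outside the horizon, and for $N=2$ it reduces to $\mu>0$. Starting from $(\xi_{-1},\sigma_{-1})=(1,0)$, define vectors $b_n=(\xi_n,\sigma_n)\in\mathbb R\times\mathbb R^{N-1}$ for $n\ge0$ by
\begin{equation}\label{rec}
\sigma_n=2(n+\nu)\,D(\nu+2n)^{-1}\big(2n\,\sigma_{n-1}+\xi_{n-1}\rho\big),\qquad
\xi_n=\xi_{n-1}-\frac{\rho\cdot\sigma_n}{2(n+\nu)} .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{On a stable scaling background, the late-time curvature spectrum equals the single-field spectrum for the same $H(t)$ multiplied by}
\begin{equation}\label{Enh}
\En=\lim_{n\to\infty}b_n^\T\cos(\pi A)\,b_n .
\end{equation}
\emph{The error at step $n$ is $O(1/n)$. The tilt is unchanged, and $r=16\epsilon/\En$.}
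\medskip

Results 1 and 2 are proved in Appendix \ref{app:B}. Equation \eqref{Enh} does not show whether $\En$ exceeds one, because the recursion can shrink $b_n$. In Appendix \ref{app:C} we settle this by continuing $b_n$ analytically in $n$.

\medskip\noindent\textbf{Result 3.} \emph{On a stable scaling background, let $d=(\mu+\omega^2+2\nu\omega)^{-1}\rho$. Then}
\begin{equation}\label{bound}
\frac{16\epsilon}{r}=\En\ \ge\ 1+(\nu^2-1)\big[\,4|d|^2+(\rho\cdot d)^2\big].
\end{equation}
\emph{In particular, $r\le16\epsilon$ for all $N$, all torsions and all masses, with equality only if $\rho=0$.}

\subsection{Two-field case}

As a check, take $N=2$, $\nu=3/2$ and $\mu=2$, for which $D(\nu+2n)=(2n+1)(2n+2)$. Put $q_{2n+2}=\xi_n$ and $q_{2n+1}=i(2n+2)\sigma_n/(2n+3)$. Equation \eqref{rec} becomes $q_j=q_{j-2}+i\rho\,q_{j-1}/j$, with $q_0=1$ and $q_{-1}=0$. Therefore
\begin{equation}
\sum_{j\ge0}q_jt^j=\frac1{1-t^2}\Big(\frac{1+t}{1-t}\Big)^{i\rho/2}.
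\end{equation}
The singularities at $t=\pm1$ give $\xi_n+i\sigma_n=(4n)^{i\rho/2}/\Gamma(1+i\rho/2)+o(1)$. Since $\cos(\pi A)=\cosh(\pi\rho/2)$,
\begin{equation}
\En=\frac{\cosh(\pi\rho/2)}{|\Gamma(1+i\rho/2)|^2}=\frac{\sinh\pi\rho}{\pi\rho},
\end{equation}
in agreement with Eq.~(33) of \cite{HMPS}.

\subsection{Three-field case}

For $N=3$, take $\rho=(\rho_1,0)$ and torsion $\omega_{12}=\varpi$. The eigenvalues of $A$ are $0$ and $\pm i\kappa$, with $\kappa^2=\rho_1^2/4+\varpi^2$. For any stable mass matrix,
\begin{equation}
\En=\lim_{n\to\infty}\Big[|b_n|^2+\frac{\cosh\pi\kappa-1}{\kappa^2}\,|Ab_n|^2\Big].
\end{equation}
To see the effect of torsion, let $\mu=\mathrm{diag}(m_1^2,m_2^2)$ with $m_1,m_2>0$. In terms of $\lambda=s^2-\nu^2$,
\begin{gather}
\det D(s)=\lambda^2+(m_1^2+m_2^2+2\varpi^2)\lambda+\delta,\\
\delta=(\varpi^2-m_1m_2)^2-\varpi^2\big[(m_1-m_2)^2-4\nu^2\big].
\end{gather}
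If $|m_1-m_2|>2\nu$, then $\delta$ passes through zero at a nonzero torsion. For small positive $\delta$ both roots $\lambda$ are negative, so the background is stable. Since $d=\rho_1(m_2^2-\varpi^2,\,2\nu\varpi)/\delta$, Eq.~\eqref{bound} gives
\begin{equation}
\En\ge1+16\nu^2(\nu^2-1)\,\frac{\varpi^2\rho_1^2}{\delta^2}.
\end{equation}
Torsion can thus make the asymptotic enhancement arbitrarily large, even for a slow turn and two large masses. The reason is that one isocurvature combination decays more and more slowly as $\delta\to0^+$.

\section{Relation to the Radiation Era for General Backgrounds}\label{sec:rad}

We now drop the scaling assumption and keep only Eq.~\eqref{hyp}. Turns may be sharp, fields may be heavy or tachyonic, and slow roll may be interrupted. Define
\begin{equation}
x=\tau_e-\tau,\qquad I(\tau)=\int_{-\infty}^{\tau}z^2\,d\tau' .
\end{equation}
Let $L=-\partial_x^2+U$ on $x>0$, with a Dirichlet condition at $x=0$, and let $\Pi$ be its spectral projector onto $(-\infty,0]$. The two results of this section are proved in Appendix \ref{app:D}.

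\medskip\noindent\textbf{Result 4.} \emph{The correlation matrix at $\tau_e$ obeys the sum rule}
\begin{equation}\label{sum}
\frac1{2\pi^3}\int_0^\infty\frac{dk}{\Pw_\R(k)\,[1-c^2(k)]}=I(\tau_e)-\|\Pi u_0\|^2 .
\end{equation}
\emph{The last term vanishes if the eigenvalues of $C$ never exceed $(9-6\epsilon)H^2/4$. In every case,}
\begin{equation}\label{rigid}
\frac1{2\pi^3}\int_0^\infty\frac{dk}{\Pw_\R(k)}\le I(\tau_e),
\end{equation}
\emph{with equality if and only if the trajectory has no turn before $\tau_e$.}
\medskip

Thus, for a given expansion history, a turn of any shape strictly lowers $\int dk/\Pw_\R$. As a check of the normalization, a single field with $z=1/|\tau|$ has $\Pw_\R=(1+k^2\tau_e^2)/4\pi^2$, and both sides of Eq.~\eqref{rigid} equal $1/|\tau_e|$.

These integrals are typically dominated by scales near the horizon at $\tau_e$. To reach observable scales we compare with a single-field reference. Let $\tilde z>0$ be any smooth function with $\int_{-\infty}^{\tau_e}(|\tilde z''/\tilde z|+\tilde z^2)\,d\tau<\infty$. Let $\tilde\Pw$ and $\tilde I$ be the spectrum and the integral above for $N=1$, $z=\tilde z$ and $U=\tilde z''/\tilde z$. Let $\tilde p(\tau,k)$ solve
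\begin{equation}\label{pt}
(\tilde p'/\tilde z^2)'+k^2\tilde p/\tilde z^2=0,\qquad \tilde p(\tau_e)=1,\quad\tilde p'(\tau_e)=0,
\end{equation}
and define the window
\begin{equation}\label{win}
dw_\tau(k)=\frac{\tilde p(\tau,k)^2}{2\pi^3\,\tilde I(\tau)\,\tilde\Pw(k)}\,dk .
\end{equation}

\medskip\noindent\textbf{Result 5.} \emph{For every $\tau\le\tau_e$, $w_\tau$ is a probability measure on $k>0$, and for every $n\in\mathbb R^N$,}
\begin{equation}\label{main}
\int\frac{n^\T\Oc(k)\,n}{\tilde\Pw(k)}\,dw_\tau(k)\ \ge\ \frac{\tilde I(\tau)}{I(\tau)}\,(n\cdot e)^2 .
\end{equation}
\medskip

If $z$ itself is an admissible reference, the choice $\tilde z=z$, $n=e$ says that the ratio of the multifield to the single-field spectrum averages to at least one in every window. Transient turns produce oscillatory features \cite{Achucarro}, and any dip below the single-field spectrum must therefore be compensated.

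The window selects the scales that cross the horizon near $\tau$. For $\tilde z=1/|\tau|$, Eq.~\eqref{pt} gives $\tilde p=(\sin kx+k|\tau_e|\cos kx)/(k|\tau|)$, so
\begin{equation}
dw_\tau=\frac{2}{\pi|\tau|}\,\frac{\sin^2(kx+\arctan k|\tau_e|)}{k^2}\,dk .
\end{equation}
For any $\Lambda>1$, each of the ranges $k|\tau|<1/\Lambda$ and $k|\tau|>\Lambda$ has weight at most $2/(\pi\Lambda)$.

Following \cite{WBMR,AMRT}, we describe reheating by a constant real transfer matrix $T$ with $Te=e$. The radiation-era correlation matrix is then $\Oc^R=T\Oc T^\T$. This description applies to superhorizon modes. In the window just given, the modes still inside the horizon at $\tau_e$ have weight below $|\tau_e/\tau|$.

Now choose $\tilde z=a$, which is admissible when $\epsilon\le\epsilon_0<1$ in the far past. The tensor spectrum is $\Pw_T=8\tilde\Pw$, and the window depends only on the expansion history. Define
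\begin{equation}
\bar\Oc=\int\frac{\Oc^R}{\Pw_T}\,dw_\tau,\qquad
\bar r=\frac1{e^\T\bar\Oc e},\qquad
\bar\epsilon=\frac{\int_{-\infty}^\tau\epsilon\,a^2d\tau'}{\int_{-\infty}^\tau a^2d\tau'},
\end{equation}
assuming that $\bar\Oc$ is finite. Thus $\bar r$ is the harmonic mean of $r(k)$ in the window. Let $\bar c$ be obtained from $\bar\Oc$ as in Eq.~\eqref{cdef}. Applying Eq.~\eqref{main} to the vectors $T^\T n$ shows that $\bar\Oc-ee^\T/(16\bar\epsilon)$ is positive semidefinite. Minimizing over $n\cdot e=1$ gives
\begin{equation}\label{cons}
\boxed{\ \bar r\le16\,\bar\epsilon\,(1-\bar c^2)\ }
\end{equation}
for every window and every transfer matrix.

The inequality is sharp for every $\bar c^2\in[0,1)$. Indeed, power-law inflation with one massless spectator has $\Oc=\Pw_T/(16\epsilon)$ times the identity. The choice $T=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ then gives $\bar r=16\epsilon/(1+t^2)$ and $\bar c^2=t^2/(1+t^2)$.

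For the cold dark matter and dark radiation modes considered in \cite{AMRT}, labeled $C$ and $DR$, the same matrix inequality gives
\begin{equation}
\det\bar\Oc\ \ge\ \frac{\bar\Oc_{C,C}\,\bar\Oc_{DR,DR}-\bar\Oc_{C,DR}^2}{16\,\bar\epsilon}.
\end{equation}
The rank argument places no restriction on this $3\times3$ matrix once $N\ge3$. The present constraint holds for every $N$.

\section{Conclusion}\label{sec:con}

We have solved the linear perturbation equations on scaling backgrounds with any number of fields, including torsion and a general mass matrix. On stable backgrounds, turning always lowers $r$, by at least the amount in Eq.~\eqref{bound}. For general backgrounds we derived the sum rule \eqref{sum} and the sharp inequality \eqref{cons}. Both follow from the symmetry of $U$, the common propagation speed of the fields, and the adiabatic zero mode.

The results assume linear theory, a two-derivative action and the Bunch--Davies state. For $N\ge3$ the exact amplitude is a convergent matrix product, which we have not reduced to ordinary Gamma functions. Away from scaling backgrounds the inequality holds on average rather than at each $k$. Its windows have power-law tails, so it becomes weak when a very large peak lies at another scale. The mode functions \eqref{Xi} could be used to extend the exact two-field bispectra of \cite{PinolB} to trajectories with torsion.

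\appendix

\section{Deriving the zero mode and the action}\label{app:A}

Differentiating Eq.~\eqref{bg} gives $\ddot\psi+3H\dot\psi+(\nabla\nabla V)\psi=3\epsilon H^2\psi$. For $Q=\psi/H$ it follows that
\begin{equation}
\ddot Q+3H\dot Q+(\nabla\nabla V)Q=6\epsilon H\psi+2\epsilon\dot\psi+\dot\epsilon\psi .
\end{equation}
Using $|\psi|^2=2\epsilon H^2$ and $\psi\cdot\dot\psi=\dot\epsilon H^2-2\epsilon^2H^3$, the right side equals $a^{-3}[d(a^3\psi\psi^\T/H)/dt]\,Q$. The Riemann term annihilates $\psi$. Hence $aQ=z\hat l$ solves Eq.~\eqref{MS} at $k=0$.

The Lagrangian of Eq.~\eqref{MS} is $\frac12(|u'|^2+u^\T Uu-|\nabla u|^2)$. Substitute $u=zEX$, and put $h=aH\eta$ and $\hat U=E^\T UE-z''/z$. Up to a total derivative, the Lagrangian is $z^2/2$ times
\begin{equation}
(\R'-h\cdot\Ss)^2+|\Ss'+aH\Omega\Ss+h\R|^2+X^\T\hat UX-|\nabla X|^2 .
\end{equation}
The equation $u_0''=Uu_0$ gives $\hat Ue=(-|h|^2,\ h'+aH\Omega h+2hz'/z)$. The terms containing undifferentiated $\R$ therefore add up to $2\R z^{-2}(z^2h\cdot\Ss)'$, which becomes $-2\R'\,h\cdot\Ss$ after integration by parts. Completing the square gives Eqs.~\eqref{act} and \eqref{mass}.

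\section{Deriving the mode functions and the curvature spectrum}\label{app:B}

In this appendix a prime on $u$ or $F$ means $d/dy$, and $W[u,\tilde u]=u^\T\tilde u'-u'^\T\tilde u$.

\emph{Convergence.} We have $(2n)^2P(s+2n)^{-1}=1-(s+A)/n+O(n^{-2})$, and $(2n)^A$ is orthogonal. Successive terms of the sequence defining $G$ therefore differ by a left factor $1+O(n^{-2})$. The limit exists with error $O(1/n)$, and $J$ is entire in $y$.

\emph{The Jost solution.} For $u=y^{1/2+A}v$, Eq.~\eqref{eom} reads
\begin{equation}\label{ueq}
u''+u=\mathcal Uu,\qquad \mathcal U=-y^{-2}\,y^A\big(\tfrac14+B-A^2\big)y^{-A}.
\end{equation}
In the quadrant $0\le\arg y\le\pi/2$, $\mathcal U$ is analytic, symmetric and $O(|y|^{-2})$. Wronskians are therefore constant there. The function $m=e^{-iy}F$ solves
\begin{equation}
m(y)=1+\int_0^\infty\frac{e^{2it}-1}{2i}\,\mathcal U(y+t)\,m(y+t)\,dt .
\end{equation}
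Since $\int_0^\infty\|\mathcal U(y+t)\|dt=O(1/|y|)$, iteration of this Volterra equation continues $F$ to the quadrant. It also gives $F=e^{iy}[1+O(1/|y|)]$ and $F'=ie^{iy}[1+O(1/|y|)]$.

\emph{The connection formula.} Let $P(s)\gamma=0$, with $P(s+2n)$ invertible for all $n\ge1$. Substitution shows that $u_s=y^{1/2+A+s}J(s,y)\gamma$ solves Eq.~\eqref{ueq}. We claim that
\begin{equation}\label{conn}
W[F,u_s]=\sqrt{2/\pi}\;e^{i\pi(s+A-1/2)/2}\,G(s)\gamma .
\end{equation}
To see this, set $y=iY$ with $Y\to+\infty$. By Eq.~\eqref{JG},
\begin{equation}
Y^{s+A}J(s,iY)\gamma=Y^{s+A}\gamma+\sum_{n\ge1}\frac{Y^{2n}}{(2^nn!)^2}\Big(\frac{2n}{Y}\Big)^{-s-A}g_n,\qquad g_n\to G(s)\gamma .
\end{equation}
The scalar weights are positive, and their sum is $I_0(Y)-1\sim e^Y/\sqrt{2\pi Y}$, where $I_0$ is the modified Bessel function. Consecutive weights have ratio $(Y/2n)^2$. The terms with $2n/Y$ outside any fixed neighborhood of $1$ are therefore exponentially small relative to the sum, even after multiplication by powers of $n$ and $Y$. Hence
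\begin{equation}
u_s(iY)=\frac{e^Y}{\sqrt{2\pi}}\,e^{i\pi(s+A+1/2)/2}\big[G(s)\gamma+o(1)\big].
\end{equation}
Differentiation in $Y$ inserts the factor $(2n+s+A+\frac12)/Y$, so $du_s/dY$ has the same asymptotic form. Using $d/dy=-i\,d/dY$ and the behavior of $F$, we obtain Eq.~\eqref{conn}.

\emph{Proof of Result 1.} The zeros of $\det P$ come in pairs $s_{-j}=-s_j$. Choose nonzero $\gamma_j\in\ker P(s_j)$. The corresponding $2N$ solutions $u_j$ form a basis, so $F=\sum_ju_j\beta_j^\T$ with constant vectors $\beta_j$.

The constant $W[u_j,u_l]$ is $y^{s_j+s_l}$ times a power series in $y^2$. By the spacing assumption it vanishes unless $l=-j$. In that case the leading term gives
\begin{equation}
W[u_j,u_{-j}]=\gamma_j^\T(-2s_j+2A)\gamma_{-j}=-\gamma_{-j}^\T P'(s_j)\gamma_j .
\end{equation}
Thus $\beta_j=-W[F,u_{-j}]/(\gamma_{-j}^\T P'(s_j)\gamma_j)$. Since $\gamma_{-j}^\T$ spans the left kernel of $P(s_j)$, we also have $Z_j=\gamma_j\gamma_{-j}^\T/(\gamma_{-j}^\T P'(s_j)\gamma_j)$. Equation \eqref{conn} now yields
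\begin{equation}
F=-e^{-i\pi/4}\sqrt{2/\pi}\;y^{1/2+A}\,\Xi(y).
\end{equation}
Multiplying by $E^\T/(z\sqrt{2k})$ gives the result.

\emph{Proof of Result 2.} The recursion \eqref{rec} implies
\begin{equation}\label{Pb}
P(\nu+2n)\,b_n=4n(n+\nu)\,b_{n-1},\qquad 2\nu\xi_0+\rho\cdot\sigma_0=2\nu .
\end{equation}
In particular $P(\nu)b_0=0$. Stability makes $P(\nu+2n)$ invertible for $n\ge1$, so $b_n=4^nn!\,(\nu+1)_nK_n(\nu)b_0$, where $(\cdot)_n$ is the rising factorial. Therefore
\begin{equation}\label{binf}
(2n)^Ab_n=b_\infty+O(1/n),\qquad b_\infty=\frac{G(\nu)b_0}{2^\nu\Gamma(\nu+1)} .
\end{equation}

As a function of $\ln y$, the pair $(X,\theta X)$ obeys a linear system whose coefficients are constant up to $O(y^2)$. The eigenvalues of the constant part are $\nu+s_j$. By stability, one of them is a simple zero and the others have positive real part. The $O(y^2)$ term is integrable as $\ln y\to-\infty$, so variation of constants shows that every solution has a limit $(X,\theta X)\to(\R_\infty e,0)$.

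Let $u_\nu$ be the solution with $\gamma=b_0$, and let $u=y^{1/2+A-\nu}X$. Evaluating their Wronskian as $y\to0$ gives
\begin{equation}
W[u,u_\nu]=\R_\infty\,e^\T(2\nu+2A)b_0=2\nu\R_\infty .
\end{equation}
Summing over the columns of $F$, we find that the late-time spectrum is $|W[F,u_\nu]|^2$ times a factor independent of $\rho$, $\omega$ and $\mu$. By Eqs.~\eqref{conn} and \eqref{binf}, it is proportional to
\begin{equation}
|e^{i\pi A/2}b_\infty|^2=b_\infty^\T e^{i\pi A}b_\infty=b_\infty^\T\cos(\pi A)\,b_\infty .
\end{equation}
Here we used that $iA$ is Hermitian, $b_\infty$ is real and $\sin\pi A$ is antisymmetric. For a single field this expression equals one. Since $(2n)^A$ is orthogonal and commutes with $\cos\pi A$, Eq.~\eqref{Enh} follows. Finally, $z\propto a$ makes the single-field value of $r$ exactly $16\epsilon$.

\section{Deriving the lower bound on the enhancement}\label{app:C}

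\emph{Continuation of the sequence.} Let $\hat P(s)=P(s)/(s^2-\nu^2)$ and define
\begin{equation}
b(s)=\lim_{n\to\infty}\hat P(s+2)\hat P(s+4)\cdots\hat P(s+2n)\,(2n)^{-A}b_\infty .
\end{equation}
For large $|s|$ with $\mathrm{Re}\,s\ge-2$, the matrices $s^{\pm A}$ are bounded and
\begin{equation}
s^A\hat P(s+2)(s+2)^{-A}=1+O(|s|^{-2}).
\end{equation}
Moreover $\sum_{n\ge0}|s+2n|^{-2}=O(1/|s|)$. The limit therefore defines a meromorphic function, and $s^Ab(s)\to b_\infty$ as $|s|\to\infty$ in that half-plane. By construction and by Eqs.~\eqref{Pb} and \eqref{binf},
\begin{equation}
b(s-2)=\hat P(s)b(s),\qquad b(\bar s)=\overline{b(s)},\qquad b(\nu+2n)=b_n\quad(n\ge0).
\end{equation}

The pole of $\hat P$ at $s=\nu$ produces no pole of $b$, because $P(\nu)b(\nu)=0$. Hence $b$ is holomorphic for $\mathrm{Re}\,s>-\nu-2$ and bounded for $\mathrm{Re}\,s\ge-2$. The first row of $\hat P(s)$ is $(1,\rho^\T/(s+\nu))$, so Eq.~\eqref{Pb} gives
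\begin{equation}\label{bstar}
b(\nu-2)=(1,\chi)\quad\text{for some }\chi\in\mathbb R^{N-1}.
\end{equation}

\emph{Constant norm on a line.} The function $f(s)=b(-s-2)^\T b(s)$ is holomorphic near the strip $-2\le\mathrm{Re}\,s\le0$ and bounded on it. Since $\hat P(s)^\T=\hat P(-s)$,
\begin{equation}
f(s-2)=b(-s)^\T\hat P(s)b(s)=\big[\hat P(-s)b(-s)\big]^\T b(s)=f(s).
\end{equation}
So $f$ extends to a bounded entire function and is constant. On the line $s=-1+it$ we have $f(s)=|b(s)|^2$. As $t\to+\infty$, this tends to $|e^{-i\pi A/2}b_\infty|^2=\En$. Therefore
\begin{equation}
|b(-1+it)|^2=\En\qquad\text{for all real }t .
\end{equation}

\emph{Proof of Result 3.} Since $\nu>1$, the map $\zeta=(s-\nu+2)/(s+\nu)$ takes $\mathrm{Re}\,s>-1$ onto the unit disk. It sends $\nu-2$ to $0$ and $\nu$ to $1/\nu$. Expand the bounded function $b$ as $\sum_{j\ge0}h_j\zeta^j$. Parseval's identity gives $\sum_j|h_j|^2=\En$, and the Cauchy--Schwarz inequality gives
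\begin{equation}
|b_0-h_0|^2=\Big|\sum_{j\ge1}h_j\nu^{-j}\Big|^2\le\frac{\En-|h_0|^2}{\nu^2-1}.
\end{equation}
Now $h_0=(1,\chi)$ by Eq.~\eqref{bstar}, and $b_0=(1-\rho\cdot d,\,2\nu d)$ by Eq.~\eqref{rec}. Hence
\begin{equation}
\En\ge1+(\nu^2-1)(\rho\cdot d)^2+|\chi|^2+(\nu^2-1)|2\nu d-\chi|^2 .
\end{equation}
The minimum of the last two terms over $\chi$ is $4(\nu^2-1)|d|^2$, which proves Eq.~\eqref{bound}. If $\rho\ne0$, then $d\ne0$ and $\En>1$. If $\rho=0$, then $b_n=e$ and $Ae=0$, so $\En=1$.

\section{Deriving the sum rule and the consistency inequality}\label{app:D}

In this appendix primes mean $d/dx$. We choose the parallel frame so that $E(\tau_e)=1$, and write $z_e$ and $F_e(k)$ for values at $\tau_e$. Let $\Phi(x,k)$ be the matrix solution of Eq.~\eqref{MS} with $\Phi(0,k)=0$ and $\Phi'(0,k)=1$. At fixed $x$, both $\Phi$ and $\Phi'$ are even entire functions of $k$, bounded by a constant times $e^{x|\mathrm{Im}\,k|}$. We use three standard results.
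\begin{itemize}
\item[(a)] For symmetric integrable $U$, the positive spectrum of $L$ is purely absolutely continuous and the negative spectrum consists of isolated eigenvalues. The transform $\hat f(k)=\int_0^\infty\Phi^\T f\,dx$, defined as an $L^2$ limit, satisfies \cite{Weder}
\begin{equation}\label{pars}
\|f\|^2=\|\Pi f\|^2+\frac2\pi\int_0^\infty\hat f^\dagger(F_eF_e^\dagger)^{-1}\hat f\;k^2dk .
\end{equation}
The matrix spectral measure of $L$ consists of this density and a point mass $\varphi'(0)\varphi'(0)^\T$ for each member $\varphi$ of a real orthonormal basis of eigenfunctions.
\item[(b)] The matrix spectral measure determines the Weyl matrix, and hence determines $U$. This is the matrix Borg--Marchenko theorem \cite{GS}.
\item[(c)] For $N=1$ there is a continuous kernel $\mathcal K$, independent of $k$, such that $\sin(kx)/k=\Phi(x,k)+\int_0^x\mathcal K(x,t)\Phi(t,k)\,dt$ \cite{Marchenko}.
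\end{itemize}

\emph{The basic identity.} Define the vector
\begin{equation}
p(x,k)=z_e^{-1}\big(\Phi'^\T u_0-\Phi^\T u_0'\big).
\end{equation}
Since $U$ is symmetric and $u_0''=Uu_0$,
\begin{equation}\label{pprop}
p'=-k^2z_e^{-1}\Phi^\T u_0,\qquad p(0,k)=p(x,0)=e .
\end{equation}
For $N=1$, $p$ is the solution of Eq.~\eqref{pt}.

On any unit interval, $\sup(|u_0|+|u_0'|)$ is at most a fixed constant times $\|u_0\|_{L^2}+\sup|u_0|\int\|U\|$, with all quantities taken on that interval. By Eq.~\eqref{hyp}, $u_0$ and $u_0'$ therefore vanish as $x\to\infty$. For $k>0$, $\Phi$ and $\Phi'$ are bounded in $x$, because $\Phi$ is a combination of $F$ and $\bar F$. Hence $p\to0$ as $x\to\infty$.

Let $f_x$ equal $u_0$ on $(x,\infty)$ and vanish elsewhere. Then $\|f_x\|^2=I(\tau)$, and integrating Eq.~\eqref{pprop} gives $\hat f_x=z_e\,p(x,k)/k^2$. Equations \eqref{pars} and \eqref{O} now give
\begin{equation}\label{basic}
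\frac1{2\pi^3}\int_0^\infty p^\T\Oc^{-1}p\;dk=I(\tau)-\|\Pi f_x\|^2 .
\end{equation}

\emph{Proof of Result 4.} At $x=0$, Eq.~\eqref{basic} is Eq.~\eqref{sum}, and Eq.~\eqref{rigid} follows from it.

Suppose that $U\ge g''/g$ for some smooth positive function $g$. For smooth $f$ of compact support in $(0,\infty)$, integration by parts gives
\begin{equation}\label{gs}
\int\big(|f'|^2+f^\dagger Uf\big)dx\ge\int g^2\,|(f/g)'|^2dx .
\end{equation}
By Fatou's lemma this extends to the form domain of $L$. An eigenfunction with nonpositive eigenvalue would then have $f/g$ constant, and $f(0)=0$ would force $f=0$. Hence $\Pi=0$. For $g=a^{-1/2}$ we have $g''/g=a^2H^2(2\epsilon-1)/4$, while $a''/a=a^2H^2(2-\epsilon)$. The condition $U\ge g''/g$ then reads $C\le(9-6\epsilon)H^2/4$.

It remains to decide when equality holds in Eq.~\eqref{rigid}. If there is no turn, then $\hat l=e$ and $Ue=(z''/z)e$. The curvature mode decouples, so $c=0$. Equation \eqref{gs}, applied to its block with $g=z$, gives $\Pi u_0=0$. Equality follows.

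Conversely, equality forces $c=0$ for all $k$ and $\Pi u_0=0$. The first condition says that the continuous spectral density commutes with the reflection $\Sigma=1-2ee^\T$. For an eigenfunction $\varphi$ with eigenvalue $\lambda\le0$, Green's identity gives $z_e\,e\cdot\varphi'(0)=\lambda\langle u_0,\varphi\rangle=0$. The point masses therefore commute with $\Sigma$ as well. Thus $U$ and $\Sigma U\Sigma$ have the same spectral measure, and they coincide by (b).

It follows that $u_\perp=(1-ee^\T)u_0$ is a square-integrable zero mode that vanishes at $x=0$. It lies in the range of $\Pi$, so $\|u_\perp\|^2=\langle u_\perp,u_0\rangle=0$. Hence $\hat l=e$ at all times, and there is no turn.

\emph{Proof of Result 5.} For the reference problem, Eq.~\eqref{gs} with $g=\tilde z$ gives $\tilde\Pi=0$. Equation \eqref{basic} then shows that $w_\tau$ has total mass one.

Fix $x$ and $n$, and set
\begin{equation}
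q(k)=n\cdot p(x,k)-(n\cdot e)\,\tilde p(x,k).
\end{equation}
This function is even, entire and $O(e^{x|\mathrm{Im}\,k|})$, and it vanishes at $k=0$ by Eq.~\eqref{pprop}. So $q/k$ is odd, entire, of exponential type at most $x$, and square integrable on the real axis. By the Paley--Wiener theorem, $q/k$ is the sine transform of an $L^2$ function supported in $[0,x]$. By (c),
\begin{equation}
\frac{q(k)}{k^2}=\int_0^xh(t)\,\tilde\Phi(t,k)\,dt\qquad\text{for some }h\in L^2(0,x).
\end{equation}
The function $h$ is orthogonal to $\tilde f_x$, which vanishes on $(0,x)$. The polarized form of Eq.~\eqref{pars} for the reference problem therefore gives $\int_0^\infty q\,\tilde p\,dk/\tilde\Pw=0$. Equivalently,
\begin{equation}\label{repro}
(n\cdot e)\,\tilde I=\frac1{2\pi^3}\int_0^\infty(n\cdot p)\,\frac{\tilde p}{\tilde\Pw}\,dk .
\end{equation}
At each $k$ we have $(n\cdot p)^2\le(n^\T\Oc n)(p^\T\Oc^{-1}p)$. Applying the Cauchy--Schwarz inequality to Eq.~\eqref{repro}, and then Eq.~\eqref{basic}, we find
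\begin{equation}
(n\cdot e)^2\tilde I^2\le\int_0^\infty\frac{p^\T\Oc^{-1}p}{2\pi^3}\,dk\,\int_0^\infty\frac{(n^\T\Oc n)\,\tilde p^2}{2\pi^3\tilde\Pw^2}\,dk
\le I\,\tilde I\int\frac{n^\T\Oc n}{\tilde\Pw}\,dw_\tau .
\end{equation}
This is Eq.~\eqref{main}.

\begin{thebibliography}{99}
\bibitem{Gordon} C. Gordon, D. Wands, B. A. Bassett and R. Maartens, Phys. Rev. D \textbf{63}, 023506 (2001).
\bibitem{SS} M. Sasaki and E. D. Stewart, Prog. Theor. Phys. \textbf{95}, 71 (1996).
\bibitem{GNvT} S. Groot Nibbelink and B. J. W. van Tent, Class. Quant. Grav. \textbf{19}, 613 (2002).
\bibitem{Pinol} L. Pinol, arXiv:2011.05930.
\bibitem{Cespedes} S. C\'espedes and G. A. Palma, arXiv:1303.4703.
\bibitem{Aragam} V. Aragam, S. Paban and R. Rosati, arXiv:2304.00065.
\bibitem{CR} P. Christodoulidis and R. Rosati, arXiv:2210.14900.
\bibitem{NK} M. M. Nasrolahzadeh and N. Khosravi, arXiv:2609.32572.
\bibitem{AMRT} A. Ashoorioon, S. Mukohyama, K. Rezazadeh and N. Talebizadeh, \emph{Cosmological perturbation theory with trinity of scalar fields}, arXiv:2501.02991.
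\bibitem{HMPS} J. Huenupi, C. Mu\~noz, G. A. Palma and S. Sypsas, \emph{Pushing the primordial frontier: exact linear solutions in multifield inflation}, arXiv:2606.18248.
\bibitem{PR} M. Putti and D. Roest, \emph{Exact multifield perturbations beyond de Sitter}, arXiv:2612.29224.
\bibitem{BMR} N. Bartolo, S. Matarrese and A. Riotto, Phys. Rev. D \textbf{64}, 123504 (2001).
\bibitem{WBMR} D. Wands, N. Bartolo, S. Matarrese and A. Riotto, Phys. Rev. D \textbf{66}, 043520 (2002).
\bibitem{BW} C. T. Byrnes and D. Wands, arXiv:astro-ph/0605679.
\bibitem{HHJ} S. Habib, K. Heitmann and G. Jungman, arXiv:astro-ph/0409599.
\bibitem{MH} J. Mastache and A. Hurtado, arXiv:2606.06900.
\bibitem{Bishop} R. L. Bishop, Amer. Math. Monthly \textbf{82}, 246 (1975).
\bibitem{Birkhoff} G. D. Birkhoff, Trans. Amer. Math. Soc. \textbf{12}, 243 (1911).
\bibitem{Achucarro} A. Ach\'ucarro, J.-O. Gong, S. Hardeman, G. A. Palma and S. P. Patil, JCAP \textbf{01}, 030 (2011).
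\bibitem{PinolB} L. Pinol, arXiv:2609.38167.
\bibitem{Weder} R. Weder, \emph{Scattering theory for the matrix Schr\"odinger operator on the half line with general boundary conditions}, arXiv:1505.01879, Sec.~6.
\bibitem{GS} F. Gesztesy and B. Simon, \emph{On local Borg--Marchenko uniqueness results}, arXiv:math/9910089; F. Gesztesy, A. Kiselev and K. A. Makarov, arXiv:math/0004120.
\bibitem{Marchenko} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications} (Birkh\"auser, Basel, 1986), Chap.~1.
\end{thebibliography}

\end{document}
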